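\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Inverse Scattering without Phase at a Fixed Energy for Long-Range Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a bounded potential in $\R^d$, $d\geq3$, be equal outside a compact set to a finite sum of long-range homogeneous functions, the first of which is the Coulomb potential or satisfies a convexity condition. We prove that the small-angle asymptotics of the differential cross section at one energy, together with the sign of the leading term, determines the potential in the whole space. The proof uses a new form of Rellich's theorem, in which the far field is only required to vanish to infinite order in one direction.
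\end{abstract}

\section{Introduction}

The aim of this paper is to recover a long-range potential from the quantity measured in a scattering experiment, the differential cross section, at a single energy. Weder and Yafaev \cite{WY2} showed that the forward singularity of the complex scattering amplitude determines the long-range part of a potential at infinity. We show that, for a natural subclass of their potentials, the forward asymptotics of the \emph{modulus} of the amplitude determines the potential \emph{everywhere}.

Let us recall what is known when the phase is available. For $d\geq3$ the scattering matrix at one energy determines potentials of compact support \cite{SU,NSU} and of exponential decay \cite{No1,ER}. It also determines short-range potentials that are known outside a ball \cite{We}, or are equal there to finite sums of homogeneous functions \cite{WY1}. Some condition at infinity is needed, because there are transparent potentials \cite{CS,GN}. For long-range potentials, the papers \cite{Jo,WY2} recover asymptotic expansions at infinity.

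Much less is known without the phase. The classical approach through the unitarity relation, and its ambiguities, are described in \cite[Chapter X]{CS}. Later uniqueness theorems for potentials of compact support use additional data: intensities at finite distances \cite{Kl,No2}, known background scatterers and infinitely many energies \cite{No3}, or superpositions of incident waves \cite{XZZ}. The idea that the Coulomb wave can serve as a reference for the phase goes back to Bethe \cite{Be}. In classical mechanics, repulsive radial potentials were recovered from the cross section in \cite{KKS}. We know of no published theorem in which the cross section at one energy determines a non-radial long-range potential.

We consider $H=-\Delta+V$ in $\R^d$, $d\geq3$, where $V$ is real, bounded and measurable. As in \cite{WY2}, we assume that for large $|x|$
\begin{equation}\label{V}
V(x)=\sum_{j=1}^N V_j(x)+V_{sr}(x).
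\end{equation}
Here $V_j\in C^\infty(\R^d\setminus\{0\})$ is homogeneous of order $-\rho_j$, $1/2<\rho_1<\dots<\rho_N\leq1$, $V_1\neq0$, and $\partial^\alpha V_{sr}=O(|x|^{-\rho_{sr}-|\alpha|})$ for some $\rho_{sr}>1$ and all $\alpha$. The scattering matrix $S$ at the energy $\lambda>0$ has a kernel $s(\nu,\omega)$, $\nu,\omega\in\Sp^{d-1}$. Up to a constant factor, the differential cross section is
\[
\sigma(\nu,\omega)=|s(\nu,\omega)|^2,\qquad\nu\neq\omega .
\]
Objects related to a second potential $\tilde V$ carry a tilde. We say that $\sigma$ and $\tilde\sigma$ have the \emph{same asymptotics at} $\omega$ if
\begin{equation}\label{data}
\tilde\sigma(\nu,\omega)-\sigma(\nu,\omega)=O(|\nu-\omega|^M)\quad\text{as }\nu\to\omega,\text{ for every }M.
\end{equation}

For $y\neq0$ in the hyperplane $\Pi_\omega$ orthogonal to $\omega$, set
\begin{equation}\label{phij}
\varphi_j(y,\omega)=-\frac12\int_{-\infty}^\infty\big(V_j(y+t\omega)-V_j(t\omega)\big)\,dt .
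\end{equation}
If $\rho_j<1$, this function is homogeneous of order $1-\rho_j$ in $y$. If $\rho_j=1$, we subtract $V_j(t\omega)$ only for $|t|>1$. Then $\varphi_j$ is the sum of $\frac12(V_j(\omega)+V_j(-\omega))\log|y|$ and a homogeneous function of order $0$. We say that $V_1$ is of \emph{convex type} in either of the following cases:
\begin{itemize}
\item $V_1=Z/|x|$, $Z\neq0$;
\item $\rho_1<1$ and, for every $\omega$, the function $\varphi_1(\cdot,\omega)$ has no zeros and the hypersurface $|\varphi_1(\cdot,\omega)|=1$ bounds a convex body and has positive curvature.
\end{itemize}
The \emph{sign} of $V_1$ is that of $Z$ or of $\varphi_1$; it distinguishes repulsion from attraction. All potentials $c|x|^{-\rho_1}$, $c\neq0$, are of convex type and, for $\rho_1<1$, so are their small homogeneous perturbations. If $d=3$ and $\rho_1<1$, the condition means exactly that $\det\nabla_y^2\varphi_1$ has no zeros, that is, there is no rainbow at small angles (Remark~\ref{rem3}).

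Our main result, Theorem~\ref{main}, is the following. \emph{Let $V_{sr}$ and $\tilde V_{sr}$ have compact supports, and let $V_1$ and $\tilde V_1$ be of convex type and of the same sign. If, at one energy, $\sigma$ and $\tilde\sigma$ have the same asymptotics at every $\omega$, then $V=\tilde V$.} No smallness, symmetry or analyticity is assumed. The number of terms and their orders need not be known.

There are two companion results. If the potential is known near infinity, then convexity is not needed and any small open set of suitable directions $\omega$ is enough (Theorem~\ref{core}). For $d=3$, the electrostatic potential of a bounded body with nonzero total charge of known sign is determined up to a translation, except at countably many energies (Theorem~\ref{multi}).

The proof has three steps.

1. At small angles $\sigma$ is close to the classical cross section \cite{Y1}. Thanks to unitarity, the error is smaller than the contribution of any term $V_j$. This gives a Monge--Amp\`ere equation for $\varphi_1$ and linear equations for the other $\varphi_j$, and we prove uniqueness for all of them.

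2. If $V=\tilde V$ near infinity, then $\tilde s-s$ is smooth, whereas $s$ oscillates infinitely often as $\nu\to\omega$. Hence \eqref{data} forces $\tilde s-s$ to vanish to infinite order at $\nu=\omega$.

3. The function $\tilde s-s$ is the far field of a source of compact support. We cannot appeal to its analyticity, since the $V_j$ are only smooth. We prove that such far fields nevertheless have the strong unique continuation property. The completeness of products of solutions \cite{SU,NSU} then gives $V=\tilde V$.

We do not know whether the conditions on the convexity and the sign can be removed. Note that the unbounded potentials $\pm Z/|x|$ have the same cross section. We do not treat general unknown tails $V_{sr}$, nor questions of stability.

Section~2 collects the facts from stationary scattering theory that we need. Section~3 deals with the amplitude near the diagonal and contains step 2. Steps 3 and 1 are carried out in Sections~4 and~5. The uniqueness theorems are deduced in Section~6.

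\section{Stationary Long-Range Scattering}

Replacing $V$ by $\lambda^{-1}V(\lambda^{-1/2}x)$, we assume in all proofs that $\lambda=1$. We write $n=d-1$, $\Sp=\Sp^{n}$ and $x=r\theta$, $\theta\in\Sp$. We put $\rho=\rho_1$ if $\rho_1<1$; otherwise $\rho$ is a number slightly smaller than $1$. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives.

Choose a real $U\in C^\infty(\R^d)$ that equals $V$ for large $|x|$, and set
\[
K(r,\theta)=r-\frac12\int_0^rU(t\theta)\,dt .
\]
The operator $S$ is defined through the modified wave operators with the phase $|x|^2/(4t)-t\int_0^1U(\tau x)\,d\tau$; see \cite[Section 2]{WY2}. We write $u\approx v$ if $T^{-1}\int_{1<|x|<T}|u-v|^2dx\to0$ as $T\to\infty$. The following facts are known; see \cite{IS,Sa,GY} and \cite[Chapter 11]{Y3}.

\begin{theorem}\label{stat}
{\rm(i)} If $g\in L^2$ has compact support, then $(H-z)^{-1}g$ has a limit $Rg$ in $(1+|x|)L^2$ as $z\to1$, $\Im z>0$. Moreover,
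\[
Rg\approx r^{-n/2}e^{iK}(Fg)(\theta),
\]
where $F:L^2(\mathcal B)\to L^2(\Sp)$ is bounded for every ball $\mathcal B$.

{\rm(ii)} For each $f\in L^2(\Sp)$ there is exactly one solution $u_f$ of $Hu=u$ such that $u_f\approx r^{-n/2}(e^{-iK}f+e^{iK}f_+)$ with some $f_+\in L^2(\Sp)$. One has $f_+=c_d\,S[f(-\,\cdot)]$, where $|c_d|=1$, and Green's formula holds in the form
\[
\int u_f\,g\,dx=-2i\int_\Sp f\,Fg\,d\theta .
\]
\end{theorem}

We call $Fg$ the far field of $g$. A change of $U$ or of the origin changes $K$ by a function that has a limit as $r\to\infty$. So it multiplies $s(\nu,\omega)$ by factors of modulus one and leaves $\sigma$ unchanged.

Suppose that $W=\tilde V-V$ has compact support, and use the same $U$ for both potentials. Then $\tilde u_f=u_f-\tilde R(Wu_f)$, whence $\tilde f_+-f_+=-\tilde F(Wu_f)$. In the cases that interest us all far fields are smooth (Theorem~\ref{sucp}). By the closed graph theorem we then have $(Fg)(\theta)=\int\psi(x,\theta)g(x)\,dx$, where $\theta\mapsto\psi(\cdot,\theta)\in L^2_{loc}$ is smooth. Green's formula gives $u_f=-2i\int\psi(\cdot,\theta)f(\theta)\,d\theta$. Therefore
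\begin{equation}\label{diff}
\tilde s(\nu,\omega)-s(\nu,\omega)=c\int W(x)\,\tilde\psi(x,\nu)\,\psi(x,-\omega)\,dx,\qquad c\neq0 .
\end{equation}
This function is smooth on $\Sp\times\Sp$. In particular, the amplitudes of $V$ and $U$ then differ by a smooth function.

\section{The Scattering Matrix near the Diagonal}

In this section $V=U$ is smooth. We denote by $\cS^m$ the class of functions with $\partial_y^\alpha f=O(|y|^{m-|\alpha|})$ for large $|y|$; the same bounds are required of derivatives in angular parameters. Let $\xi$ be the projection of $\nu$ on $\Pi_\omega$, and let $\hat a(\xi)=\int_{\Pi_\omega}e^{-i\la y,\xi\ra}a(y)\,dy$. The next theorem is due to Yafaev \cite{Y1,Y2}. Part (i) is quoted in the form given in \cite[Theorem 3.1]{WY2}. Part (ii) is used only for Theorem~\ref{multi}.

\begin{theorem}\label{yaf}
{\rm(i)} The kernel $s$ is smooth off the diagonal. Near the diagonal it equals $(2\pi)^{-n}\hat a(\xi,\omega)$ up to a smooth function, where
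\[
a=e^{i\varphi}(1+b),\qquad\varphi(y,\omega)=-\frac12\int_{-\infty}^\infty\big(V(y+t\omega)-V(t\omega)\big)dt,\qquad b\in\cS^{1-2\rho}.
\]

{\rm(ii)} Let $\Phi_\pm(x,\omega)=\pm\frac12\int_0^\infty(V(x\pm t\omega)-V(\pm t\omega))\,dt$. For every $M$ there are functions $u_\pm=e^{i\la x,\omega\ra+i\Phi_\pm}(1+m_\pm)$ with $m_\pm\in\cS^{1-2\rho}$ and $u_\pm^{-1}(H-1)u_\pm\in\cS^{-M}$ in the region $\pm\la x,\omega\ra\geq-|x|/2$, such that near the diagonal $s$ equals
\begin{equation}\label{flux}
\frac{(2\pi)^{-n}}{2i}\int_{\Pi_\omega}\Big(\overline{u_+(y,\nu)}\,\partial u_-(y,\omega)-\overline{\partial u_+(y,\nu)}\,u_-(y,\omega)\Big)dy,\qquad\partial=\la\omega,\nabla_x\ra,
\end{equation}
up to a function whose smoothness tends to infinity with $M$.
\end{theorem}

For fixed $\omega$, the function $\varphi-\sum\varphi_j$ is the sum of a constant and a symbol of negative order. Suppose that $\rho_1=1$ and $\varkappa=\frac12(V_1(\omega)+V_1(-\omega))\neq0$. Then $a-a_0$ is a symbol of negative order, where $a_0=e^{i\varphi_1+i\,{\rm const}}$ is homogeneous of order $i\varkappa$. Hence
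\begin{equation}\label{coul}
\hat a(\xi)=\hat a_0(\xi)+o(|\xi|^{-n}),\qquad\xi\to0 .
\end{equation}
For $\xi\neq0$ the function $\hat a_0$ is smooth and homogeneous of order $-n-i\varkappa$. It is not identically zero there, because $a_0$ is not a polynomial.

When $\rho\leq2/3$, the bound on $b$ is too weak for our purposes. Unitarity improves it for the modulus.

\begin{lemma}\label{mod}
$|a(y,\omega)|=1+O(|y|^{-1/2})$.
\end{lemma}

\begin{proof}
Let $|x|=L$ be large, let $g\in C^\infty(\Sp)$ be supported in the belt $|\la x,\omega\ra|\leq L/2$, and let $f=e^{-i\la x,\omega\ra}g$. A smooth kernel applied to $f$ gives $O(L^{-1})$. Up to this error,
\[
(Sf)(\nu)=(2\pi)^{-n}\iint e^{-i\la y,\nu\ra-i\la x,\omega\ra+i\varphi(y,\omega)}(1+b)\,\chi(\nu,\omega)g(\omega)\,dy\,d\omega,
\]
where $\chi$ is a cut-off to a small neighbourhood of the diagonal. The regions $|y|\ll L$ and $|y|\gg L$ are negligible, by integration by parts in $\omega$. In the remaining region put $y=Ly'$. The phase $-\la y',\nu\ra-\la x/L,\omega\ra$ has the single critical point $\omega=\nu$, $y=x_\nu:=x-\la x,\nu\ra\nu$, and its Hessian determinant there has modulus one. The term $L^{-1}\varphi(Ly',\omega)$ is a real perturbation of this phase, of size $O(L^{-\rho})$ in $C^\infty$. So the stationary phase method gives, with some fixed $p$,
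\[
|(Sf)(\nu)|=|a(x_\nu,\nu)|\,|g(\nu)|+O(L^{-\rho}\|g\|_{C^p}).
\]
Put $m(\nu)=|a(x_\nu,\nu)|^2-1$. Since $\|Sf\|=\|g\|$, we get $\int m|g|^2=O(L^{-\rho}\|g\|^2_{C^p})$. Let $g_0$ be a cut-off in the belt that equals $1$ on the equator. By polarization, $mg_0=O(L^{-\rho})$ in a Sobolev space of negative order. It is also bounded in every Sobolev space. Interpolation and the inequality $\rho>1/2$ give $\sup|mg_0|=O(L^{-1/2})$. It remains to take $\nu\perp x$.
\end{proof}

We call a direction $\omega$ \emph{admissible} if $\rho_1=1$ and $V_1(\omega)+V_1(-\omega)\neq0$, or if $\rho_1<1$ and there is a $y\in\Pi_\omega\setminus\{0\}$ with
\begin{equation}\label{adm}
\det\nabla_y^2\varphi_1(y,\omega)\neq0,\qquad\varphi_1(y,\omega)+\varphi_1(-y,\omega)\neq0 .
\end{equation}
If $V_1$ is of convex type, every direction is admissible; see \eqref{inv} below.

\begin{prop}\label{interf}
Let $\omega$ be admissible, and let each of the functions $s_1(\xi)$, $s_2(\xi)$ differ from $\hat a(\xi,\omega)$ by a function that is smooth near $\xi=0$. If $|s_2|^2-|s_1|^2=O(|\xi|^M)$ for every $M$, then $B=s_2-s_1$ is flat at $\xi=0$.
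\end{prop}

\begin{proof}
Suppose that $B$ is not flat. Let first $\rho_1=1$, and let $P$, of degree $l$, be the first nonzero term of the Taylor series of $B$. By \eqref{coul},
\[
|s_2|^2-|s_1|^2=2\Re(\bar P\hat a_0)+o(|\xi|^{l-n}).
\]
On a ray where $P\hat a_0\neq0$, the main term is $c|\xi|^{l-n}\cos(\varkappa\log|\xi|+c')$ with $c\neq0$. This contradicts the hypothesis.

Now let $\rho_1<1$. Every derivative of $\hat a$ is bounded by a negative power of $|\xi|$. So, by interpolation, all derivatives of $|s_2|^2-|s_1|^2$ tend to zero as $\xi\to0$. Thus the distribution $\Re(\bar B\hat a)$ is the sum of a smooth function and a distribution supported at $0$. Put $m=\chi(\xi)|\xi|^{2j}B$, where $\chi$ is a real cut-off and $j$ is large. Then $\bar m\hat a+m\overline{\hat a}\in C_0^\infty$. This means that
\begin{equation}\label{schw}
\bar m(D)a+m(D)a^\sharp\ \text{ is a Schwartz function},\qquad a^\sharp(y)=\overline{a(-y)},\quad D=-i\nabla_y .
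\end{equation}
Let now $P$, of degree $l$, be the first nonzero Taylor term of $m$. We have
\[
D^\alpha a=e^{i\varphi}\big((\nabla\varphi_1)^\alpha+o(|y|^{-\rho|\alpha|})\big).
\]
Writing $\bar m(D)$ as a convolution and using Taylor's formula for $a$, we get $\bar m(D)a=\bar P(D)a+O(|y|^{-\rho(l+1)})$. The same argument applies to $a^\sharp$. We evaluate \eqref{schw} at $ty$ and multiply by $t^{\rho l}$. This gives
\[
\overline{P(\nabla\varphi_1(y))}\,e^{i\varphi(ty)+i\varphi(-ty)}+P\big((\nabla\varphi_1)(-y)\big)\to0,\qquad t\to\infty .
\]
Take $y$ as in \eqref{adm}. Since $\nabla\varphi_1$ is an open map near $y$, we can move $y$ slightly so that $P(\nabla\varphi_1(y))\neq0$. Then the exponential has a limit. This is impossible, because $\varphi(ty)+\varphi(-ty)$ is continuous and tends to $\pm\infty$.
\end{proof}

Finally, we find the effect of a short-range term added to a potential with a Coulomb tail; compare \cite{Jo,WY1}.

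\begin{lemma}\label{pert}
Let $V,\tilde V$ be smooth and $V_1=Z/|x|$. Suppose that $W=\tilde V-V\in W_l+\cS^{-l-2}$, where $W_l$ is homogeneous of order $-l-1$, $l\geq2$. Fix $\omega$ and put $X(y)=\int_{-\infty}^\infty W_l(y+t\omega)\,dt$. After multiplication of $\tilde s$ by a smooth function of modulus one, $\tilde s-s$ equals $(2\pi)^{-n}\hat e$ up to a $C^l$ function, where $e+\frac i2a_0X\in\cS^{-l-\delta}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{yaf}(ii) with large $M$. Multiply $\tilde u_\pm$ by $\exp(\pm\frac i2\int_0^\infty W(\pm t\omega)\,dt)$; this produces the factor of modulus one. Then $\tilde u_\pm=u_\pm(1+c_\pm)$, where $c_\pm$ are symbols of negative order. Modulo $\cS^{-M}$,
\[
2i\la\omega,\nabla c_\pm\ra=W+Wc_\pm-\Delta c_\pm-2(u_\pm^{-1}\nabla u_\pm-i\omega)\cdot\nabla c_\pm .
\]
If $c_\pm\in\cS^{-\mu}$, the last three terms belong to $\cS^{-1-\mu-\rho}$. Integrating along the rays $x\pm t\omega$ and iterating, we obtain
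\[
c_\pm\in\pm\frac i2\int_0^\infty W(x\pm t\omega)\,dt+\cS^{-l-\rho}.
\]
Write the integrand in \eqref{flux} as $2ie^{-i\la y,\xi\ra}A(y,\xi)$. In the Coulomb case $A\in\cS^{\epsilon}$ for every $\epsilon>0$, and $A(y,0)-a_0(y)$ has negative order. Moreover, $\tilde A-A\in A\,(\overline{c_+(y,\nu)}+c_-(y,\omega))+\cS^{-l-1/2}$. Expanding in $\xi$ and integrating by parts in $y$, we may put $\xi=0$ here, at the cost of a symbol in $\cS^{-l-1/2}$. For $\xi=0$ we have $\bar c_++c_-\in-\frac i2X+\cS^{-l-\rho}$.
\end{proof}

\section{Unique Continuation from One Direction}

We call $V$ \emph{radially analytic} if $V(r\theta)$, $r>r_0$, extends to a function $V(r,\theta)$ that is holomorphic in $r$ for $|r|>r_0$, $|\arg r|<\pi$, and satisfies $\|V(r,\cdot)\|_{C^m(\Sp)}\leq C_m|r|^{-\rho}$ for all $m$. This holds if, near infinity, $V$ is a finite sum of smooth homogeneous functions of orders less than $-1/2$, or is harmonic and tends to zero. No analyticity in $\theta$ is required.

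\begin{theorem}\label{sucp}
Let $V$ be radially analytic, and let $g\in L^2$ be supported in a closed ball $\mathcal B$. Then $Fg\in C^\infty(\Sp)$. If $Fg$ is flat at one point $\theta_0$, then $Rg=0$ outside $\mathcal B$.
\end{theorem}

We shall continue $Rg$ to imaginary $r$. There the equation resembles a heat equation on the sphere, and the far field is the final value of its solution. The theorem is thus an analogue of strong unique continuation for parabolic equations \cite{Po,EF}, which suggested the last step of the proof. We put $\varepsilon=2\rho-1\in(0,1)$.

\begin{proof}
\emph{1. Analytic continuation.} Let $u_\delta=(H-e^{2i\delta})^{-1}g$ for $0<\delta\leq\pi/4$, and $u_0=Rg$. We claim that these functions extend holomorphically in $r$, and that
\begin{equation}\label{exp}
\|u_\delta(r,\cdot)\|_{L^2(\Sp)}\leq Ce^{C|r|},\qquad|r|\geq r_1,\quad|\arg r|\leq3,
\end{equation}
uniformly in $\delta$. In the variable $t=\log r$, the function $v=r^{(d-2)/2}u_\delta$ satisfies
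\[
v''=Av+q(t)v,\qquad A=-\Delta_\Sp+(d-2)^2/4,\qquad q=e^{2t}(V(e^t,\cdot)-e^{2i\delta}).
\]

Consider first an equation of this form, with any $A\geq0$, on $(-1,1)$. Let $q$ be holomorphic in the unit disc with $\|q\|\leq1$. Take real $\chi,\chi_1\in C_0^\infty(-1,1)$ such that $\chi_1(0)=1$ and $\chi=1$ on an open interval containing the support of $\chi_1$. Set
\[
\gamma_z(t)=t+z\chi_1(t),\qquad P_z=-\partial_t(\gamma_z')^{-1}\partial_t+\gamma_z'\,(A+q\circ\gamma_z).
\]
Let $\mathcal X$ be the Dirichlet form domain of $-\partial_t^2+A$. There is an absolute constant $c>0$ such that $P_z:\mathcal X\to\mathcal X^*$ is holomorphic and uniformly coercive for $|z|<2c$. For real $z$ we have
\[
P_z\big((\chi v)\circ\gamma_z\big)=f:=\chi''v-2(\chi'v)' .
\]
Hence $z\mapsto(P_z^{-1}f)(0)$ extends $v$ holomorphically to $|z|<2c$, with the bound $C\sup\|v\|$. The extension solves the equation on horizontal lines. In our situation it is smooth on them, by ellipticity.

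Now fix a large $t_0$. On $|\Re t-t_0|\leq4/c$, $|\Im t|<\pi$, we have $\|q\|\leq M^2$ with $M=Ce^{t_0}$. Rescaled by $M$, the preceding statement lets us raise or lower a horizontal segment by $c/M$. The segment is shortened by $1/M$ at each end, and the bound is multiplied by a constant. About $3M/c$ steps take us to $|\Im t|=3$. On the real axis the $u_\delta$ obey a uniform polynomial bound, by Theorem~\ref{stat} and interior elliptic estimates. This proves \eqref{exp}. By Vitali's theorem, $u_\delta\to u_0$ also for complex $r$.

\emph{2. Decay for imaginary $r$.} Let $\delta>0$, $0\leq\gamma\leq\pi/2$ and $\zeta=e^{i(\gamma+\delta)}$, so that $\Im\zeta\geq\sin\delta$. As a function of $y=t\theta$, $v=u_\delta(te^{i\gamma},\theta)$ solves $(-\Delta-\zeta^2+Q)v=0$ for $t>r_1$, where $Q=e^{2i\gamma}V(te^{i\gamma},\theta)$.

Let $0<\mu<\Im\zeta$. If $v\in e^{\mu|y|}L^2$, then $v\in e^{-\mu|y|}L^2$. Indeed, the convolution $G=(-\Delta-\zeta^2)^{-1}$ is bounded on both spaces. Let $\chi$ vanish for $|y|\leq T$ and equal $1$ for $|y|\geq T+1$. Then
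\[
(1+GQ\mathbf 1_{|y|>T})\chi v=-G[\Delta,\chi]v .
\]
For large $T$ the same Neumann series solves this equation in both spaces.

We know that $u_\delta$ is bounded on the ray $\arg r=0$. If it is bounded on $\arg r=\gamma$, then \eqref{exp} and the Phragm\'en--Lindel\"of theorem in the sector $[\gamma,\gamma+1]$ give the bound $O(\exp(C'|r|\sin\gamma'))$ on the ray $\gamma+\gamma'$, with $C'=C/\sin1$. If $C'\sin\gamma'<\sin\delta$, the previous paragraph shows that $u_\delta$ is bounded on this ray too. So we reach $\gamma=\pi/2$ in finitely many steps.

On that ray $\Im\zeta>0.7$. By \eqref{exp}, the estimate given by the Neumann series with $\mu=0.6$ is then uniform in $\delta$. Letting $\delta\to0$, we see that $u(y)=u_0(it,\theta)$ satisfies
\begin{equation}\label{imag}
(-\Delta+1+Q)u=0,\qquad Q(y)=-V(it,\theta)\in\cS^{-\rho},
\end{equation}
and that $u$ and all its derivatives are $O(e^{-t/2})$.

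\emph{3. The far field.} The phase $K$ also extends holomorphically. Put $w=r^{n/2}e^{-iK}u_0$. On the imaginary axis $iK=-t-\Gamma$, where $\Gamma\in\cS^{1-\rho}$ and $\Gamma'=\partial_t\Gamma=Q/2$. Equation \eqref{imag} becomes
\begin{equation}\label{w}
w''-2(1+\Gamma')w'=\mathcal Dw,\qquad\mathcal D=t^{-2}e^{\Gamma}\Big(-\Delta_\Sp+\frac{n(n-2)}4\Big)e^{-\Gamma}+\Gamma''-\Gamma'^2 .
\end{equation}
The operator $\mathcal D+t^{-2}\Delta_\Sp$ has first order coefficients $O(t^{-1-\rho})$ and zero order coefficient $O(t^{-1-\varepsilon})$, in $C^\infty(\Sp)$. Let $\|w\|_m=\|(1-\Delta_\Sp)^{m/2}w\|$ and $h=\|w\|_m^2$. Then
\begin{align*}
h''-2h'&\geq2\|w'\|_m^2+2t^{-2}\|w\|_{m+1}^2-Ct^{-\rho}\big(\|w'\|_m+t^{-1}\|w\|_{m+1}\big)\|w\|_m-Ct^{-1-\varepsilon}h\\
&\geq-C_1t^{-1-\varepsilon}h .
\end{align*}
For large $t$, the functions $h_\eta=2-t^{-\varepsilon/2}+\eta e^{3t/2}$, $\eta>0$, satisfy the opposite strict inequality. Hence $h/h_\eta$ has no positive local maximum on a half-line independent of $\eta$. It tends to zero at infinity, by step 2. Letting $\eta\to0$, we find that $h$ is bounded. Thus $w(t)$ is bounded in $C^\infty(\Sp)$. By \eqref{w},
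\begin{equation}\label{wprime}
w'(t)=-\int_t^\infty e^{2(t-t')+2\Gamma(t)-2\Gamma(t')}(\mathcal Dw)(t')\,dt' .
\end{equation}
So $w'=O(t^{-1-\varepsilon})$, and $w(t)$ has a limit $w_\infty$, in $C^\infty(\Sp)$.

The function $r^{-1}\int_{r_1}^rw\,dr$ is holomorphic and of exponential type in the first quadrant. It tends to $Fg$ along the real axis and to $w_\infty$ along the imaginary one. By the Phragm\'en--Lindel\"of theorem it is bounded, and by Lindel\"of's theorem the two limits coincide. Hence $Fg=w_\infty$ is smooth.

From now on let $Fg$ be flat at $\theta_0$. Suppose that all $\theta$-derivatives of $w$ at $\theta_0$ are $O(t^{-j\varepsilon})$. By \eqref{wprime}, those of $w'$ are $O(t^{-1-(j+1)\varepsilon})$. Integrating from infinity, we can replace $j$ by $j+1$. Induction and Taylor's formula give
\begin{equation}\label{flat}
|w(t,\theta)|\leq C_j(t^{-1}+|\theta-\theta_0|)^j\quad\text{for all }j.
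\end{equation}

\emph{4. Parabolic coordinates.} Write
\[
y=\tfrac12(p^2-|z|^2)\theta_0+pz,\qquad p>0,\quad z\in\Pi_{\theta_0}.
\]
Then $2t=p^2+|z|^2$, $|\theta-\theta_0|\leq2|z|/p$ and
\[
2t\Delta_y=\partial_p^2+(n-1)p^{-1}\partial_p+\Delta_z-p^{-2}\Lambda,
\]
where $\Lambda\geq0$ is the Laplace--Beltrami operator in the angular variables of $z$. Let $\gamma(p)$ be the value of $\Gamma$ at $z=0$. Then $2p\gamma'$ is the value of $2tQ$ at $z=0$, and $\gamma'=O(p^{-\varepsilon})$. The $z$-gradients of $\Gamma$ and $tQ$ are $O(t^{1/2-\rho})$, so that
\begin{equation}\label{E}
|\Gamma-\gamma|+|2tQ-2p\gamma'|\leq Cp^{-\varepsilon}|z| .
\end{equation}
Put $Y=p^{(n-1)/2}e^{p^2/2+\gamma}u$ and
\[
A=-\Delta_z+|z|^2+1,\qquad A_p=A+p^{-2}\Lambda,\qquad\mathcal L=-\partial_p^2+2p\,\partial_p+A_p .
\]
Multiplying \eqref{imag} by $2t$, we obtain
\[
\mathcal LY=-2\gamma'Y'-\Big(2tQ-2p\gamma'+\gamma''-\gamma'^2+\frac{(n-1)(n-3)}{4p^2}\Big)Y .
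\]
Therefore, with norms in $L^2(dz)$,
\begin{equation}\label{ineq}
\|\mathcal LY\|\leq Cp^{-\varepsilon}\big(\|Y'\|+\|A^{1/2}Y\|\big).
\end{equation}
By \eqref{E}, $|Y|\leq Ce^{-|z|^2/4}|w|$ for large $p$. So \eqref{flat} gives $|Y|\leq C_jp^{-j}e^{-|z|^2/8}$ for all $j$. By step 3, each derivative of $Y$ is bounded by a power of $p$ times $e^{-|z|^2/8}$. By interpolation, $Y$ is a Schwartz function for large $p$.

\emph{5. A Carleman estimate.} Let $p\geq p_0$ with $p_0$ large, and let $\tau\geq1$. Put
\[
T=\tau(1-2p^{-\varepsilon}),\qquad m=\sqrt{p^2+T}-p,\qquad\Psi'=m,\qquad\vartheta=1+p^{-\varepsilon}.
\]
Then $0<m\leq\min(\sqrt\tau,\tau/p)$, so $e^\Psi$ grows polynomially. Also $m'=(T'/2-m)/(p+m)=O(\sqrt\tau/p)$. Let $X$ be a Schwartz function supported in $p\geq p_0$, and let $v=e^\Psi X$. We have
\[
e^\Psi\mathcal LX-m'v=-v''+2(p+m)v'+(A_p-T)v .
\]
Take the scalar product with $2\vartheta v'$ and integrate. The real part of the right-hand side is
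\[
\int\Big(\big(\vartheta'+4(p+m)\vartheta\big)\|v'\|^2-\big\la(\vartheta A_p)'v,v\big\ra+(\vartheta T)'\|v\|^2\Big)dp .
\]
Since $-(\vartheta A_p)'\geq\varepsilon p^{-1-\varepsilon}A$ and $(\vartheta T)'\geq\varepsilon\tau p^{-1-\varepsilon}$, this is at least
\[
\int\Big(3p\|v'\|^2+\varepsilon p^{-1-\varepsilon}\big(\|A^{1/2}v\|^2+\tau\|v\|^2\big)\Big)dp .
\]
The left-hand side contributes at most $\int\big(p\|v'\|^2+Cp^{-1}\|e^\Psi\mathcal LX\|^2+C\tau p^{-3}\|v\|^2\big)dp$. The first and the last of these terms can be absorbed. As $e^\Psi X'=v'-mv$ and $m^2\leq\tau$, we obtain
\[
\int p^{-1-\varepsilon}e^{2\Psi}\big(\|X'\|^2+\|A^{1/2}X\|^2\big)dp\leq C\int p^{-1}e^{2\Psi}\|\mathcal LX\|^2dp,
\]
with $C$ independent of $\tau$ and $p_0$.

Apply this to $X=\chi(p)Y$, where $\chi=0$ for $p\leq p_0$ and $\chi=1$ for $p\geq p_0+1$. The terms that come from \eqref{ineq} carry the factor $p^{-1-2\varepsilon}$, and are absorbed if $p_0$ is large. The remaining terms are supported in $[p_0,p_0+1]$. Hence
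\[
\int_{p_0+2}^\infty p^{-1-\varepsilon}\|Y\|^2dp\leq Ce^{2\Psi(p_0+1)-2\Psi(p_0+2)}\to0,\qquad\tau\to\infty .
\]
So $u_0(it,\theta)=0$ for $t(1+\la\theta,\theta_0\ra)>(p_0+2)^2$. By analyticity in $r$, $u_0$ vanishes for all large real $r$. The usual unique continuation theorem gives $u_0=0$ outside $\mathcal B$.
\end{proof}

\section{Inversion of the Classical Cross Section}

We use the following result of Weder and Yafaev \cite[Proposition 4.1]{WY2}.

\begin{prop}\label{xray}
Let $W\in C^\infty(\R^d\setminus\{0\})$, $d\geq3$, be homogeneous of negative order. If $\int\nabla_yW(y+t\omega)\,dt=0$ for all $\omega\in\Sp$ and $y\in\Pi_\omega\setminus\{0\}$, then $W=0$.
\end{prop}

The next theorem is a phaseless counterpart of the main theorem of \cite{WY2}. The short-range parts are arbitrary here.

\begin{theorem}\label{tail}
Let $V,\tilde V\in C^\infty(\R^d)$ satisfy \eqref{V}, and let $V_1,\tilde V_1$ be of convex type and of the same sign. Suppose that $\tilde\sigma/\sigma=1+O(|\nu-\omega|)$ as $\nu\to\omega$, for each $\omega$. Then $\sum V_j=\sum\tilde V_j$.
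\end{theorem}

\begin{proof}
We fix $\omega$ and regard $\sigma$ as a function of $\xi$.

\emph{1. Asymptotics of $\sigma$.} If $V_1=Z/|x|$, then $a_0=c|y|^{iZ}$ with $|c|=1$, and \eqref{coul} gives
\begin{equation}\label{ruth}
\sigma\sim\pi^{-n}\left|\frac{\Gamma((n+iZ)/2)}{\Gamma(-iZ/2)}\right|^2|\xi|^{-2n}.
\end{equation}
By the product formula for the gamma function, the coefficient increases strictly with $|Z|$.

Let $\rho=\rho_1<1$ and $\beta=1-\rho$. Replacing $a$ by $a^\sharp$ if necessary, which conjugates $\hat a$, we may assume that $\varphi_1>0$. Let $h$ be the support function of the body $\varphi_1\leq1$. The map $\nabla\varphi_1$ is a diffeomorphism of $\Pi_\omega\setminus\{0\}$, with inverse
\begin{equation}\label{inv}
y=(h(\xi)/\beta)^{-1/\rho}\,\nabla h(\xi).
\end{equation}
The modulus of the Jacobian of \eqref{inv} at $|\xi|=1$ is
\begin{equation}\label{J}
J=\rho^{-1}\beta^{n/\rho}\,h^{1-n/\rho}\det\big(\nabla^2h|_{\xi^\perp}\big)>0 .
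\end{equation}

For large $|y|$ write $a=|a|e^{i\Theta}$, where $\Theta=\varphi+\arg(1+b)$, and put $\Theta_L(y)=L^{-\beta}\Theta(Ly)$. As $L\to\infty$,
\begin{equation}\label{Theta}
\nabla\Theta_L=\sum_jL^{\rho-\rho_j}\nabla\varphi_j+o(L^{-\beta})\quad\text{in }C^\infty(\Pi_\omega\setminus\{0\}).
\end{equation}
Let $\xi$ range over a compact set not containing $0$, and consider the integral for $\hat a(L^{-\rho}\xi)$. In the regions $1\ll|y|\ll L$ and $|y|\gg L$, the gradient of the phase is at least $c|y|^{-\rho}$. Each integration by parts gains $|y|^{-\beta}$, so these regions contribute $O(1)$. The rest is
\[
L^n\int e^{iL^\beta(\Theta_L(y)-\la\xi,y\ra)}|a(Ly)|\,\chi(y)\,dy,
\]
where $\chi$ is a real cut-off to a large fixed annulus. This integral has one nondegenerate critical point. The amplitude is real, so the ratio of the second term of the stationary phase expansion to the first is purely imaginary. Since $\beta<1/2$, Lemma~\ref{mod} gives $|a(Ly)|=1+o(L^{-\beta})$. Hence
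\begin{equation}\label{class}
\sigma(L^{-\rho}\xi)=(2\pi)^{-n}L^{n(1+\rho)}\big(J_L(\xi)+o(L^{-\beta})\big),
\end{equation}
where $J_L\to J$ is the modulus of the Jacobian of the map inverse to $\nabla\Theta_L$.

\emph{2. The leading term.} In all cases $\sigma\asymp|\xi|^{-n(1+1/\rho_1)}$, so $\rho_1=\tilde\rho_1$. If $\rho_1=1$, then \eqref{ruth} gives $Z=\tilde Z$, and the proof is finished. Otherwise $J=\tilde J$. Equation \eqref{J} is the $L_p$ Minkowski problem \cite{Lu} with $p=n/\rho>n$, and we use the standard maximum principle for it. At a point where $h/\tilde h$ attains its maximum $c$, we have $\nabla^2h\leq c\nabla^2\tilde h$. So $J\leq c^{\,n-n/\rho}\tilde J$ there, and $c\leq1$. By symmetry $h=\tilde h$, that is, $\varphi_1=\tilde\varphi_1$.

\emph{3. The other terms.} Suppose that $\sum\nabla\varphi_j-\sum\nabla\tilde\varphi_j\neq0$. Let $\nabla g$ be its leading homogeneous component, of order $\mu-1$, $0\leq\mu<\beta$. By \eqref{Theta},
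\[
\nabla\Theta_L-\nabla\tilde\Theta_L=L^{\mu-\beta}(\nabla g+o(1)).
\]
Since $L^{-\rho}=o(L^{-\beta})$, the hypothesis and \eqref{class} give $J_L-\tilde J_L=o(L^{-\beta})$. So for $f\in C_0^\infty(\Pi_\omega\setminus\{0\})$,
\[
\int\big(f(\nabla\Theta_L)-f(\nabla\tilde\Theta_L)\big)\,dy=\int f\,(J_L-\tilde J_L)\,d\xi=o(L^{-\beta}),
\]
the first integral being taken over a large fixed annulus. We divide by $L^{\mu-\beta}$, let $L\to\infty$, and put $G=f\circ\nabla\varphi_1$. This gives
\begin{equation}\label{weak}
\int\big\la(\nabla^2\varphi_1)^{-1}\nabla G,\nabla g\big\ra\,dy=0\quad\text{for all }G\in C_0^\infty(\Pi_\omega\setminus\{0\}).
\end{equation}
The Hessian $\nabla^2\varphi_1$ maps $y$ to $-\rho\nabla\varphi_1$, and it is positive definite on $(\nabla\varphi_1)^\perp$. Therefore
\[
\big\la(\nabla^2\varphi_1)^{-1}p,q\big\ra=E(p,q)-\frac{\la y,p\ra\la y,q\ra}{\rho\beta\varphi_1},
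\]
where $E$ is a nonnegative form with kernel spanned by $\nabla\varphi_1$. Let $\chi=\chi(\varphi_1)\geq0$ be a nonzero test function. For $f$ homogeneous of order $k$ we have $\int f\la y,\nabla\chi\ra=-(n+k)\int f\chi$.

If $\mu=0$, then $\la y,\nabla g\ra$ is a constant $c$. Taking $G=\chi$ in \eqref{weak}, we get $c(n-\beta)\int\chi/\varphi_1=0$, so $c=0$. Thus in all cases $g$ can be taken homogeneous of order $\mu$. Now $G=\chi g$ gives
\[
\int\chi\,E(\nabla g,\nabla g)\,dy+\frac{\mu(n+\mu-\beta)}{\rho\beta}\int\frac{\chi g^2}{\varphi_1}\,dy=0 .
\]
If $\mu>0$, it follows that $g=0$. If $\mu=0$, then $\nabla g$ is parallel to $\nabla\varphi_1$ and orthogonal to $y$, so $\nabla g=0$. This contradiction shows that $\sum\nabla\varphi_j=\sum\nabla\tilde\varphi_j$ for every $\omega$. It remains to apply Proposition~\ref{xray} to each homogeneous component of $\sum V_j-\sum\tilde V_j$.
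\end{proof}

\section{Uniqueness Theorems}

We return to bounded potentials satisfying \eqref{V}. Suppose first that $V$ is radially analytic and that $W=\tilde V-V$ is supported in a closed ball $\mathcal B$. Let \eqref{data} hold for all $\omega$ in a nonempty open set $O$ of admissible directions.

By \eqref{diff}, both $s$ and $\tilde s$ differ from the amplitude of $U$ by smooth functions. Proposition~\ref{interf} shows that $\tilde s(\cdot,\omega)-s(\cdot,\omega)$ is flat at $\omega$ for $\omega\in O$. By \eqref{diff} this function is a nonzero multiple of $\tilde Fg$, where $g=W\psi(\cdot,-\omega)$. So $\tilde Rg$ is supported in $\mathcal B$, by Theorem~\ref{sucp}. Let $\tilde v$ solve $\tilde H\tilde v=\tilde v$ in a larger ball. Integration by parts gives
\[
F(W\tilde v)(-\omega)=\int g\tilde v\,dx=\int\tilde v\,(\tilde H-1)\tilde Rg\,dx=0 .
\]
Thus $F(W\tilde v)$ vanishes on the open set $-O$. A second application of Theorem~\ref{sucp} shows that $R(W\tilde v)$ is supported in $\mathcal B$. Hence $\int Wv\tilde v\,dx=0$ for every solution of $Hv=v$ in the larger ball. For bounded potentials and $d\geq3$, the products $v\tilde v$ span a dense subspace of $L^1(\mathcal B)$ \cite{SU,NSU}. So $W=0$, and we have the following result.

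\begin{theorem}\label{core}
Let $V,\tilde V\in L^\infty(\R^d)$, $d\geq3$, be real and coincide outside a compact set. Let $V$ satisfy \eqref{V} and be radially analytic. Suppose that, at some energy $\lambda>0$, the cross sections have the same asymptotics at all points of a nonempty open set of admissible directions. Then $V=\tilde V$ almost everywhere.
\end{theorem}

Now let both long-range parts be unknown, with $V_1$ and $\tilde V_1$ of convex type and of the same sign, and let \eqref{data} hold for all $\omega$. If $V$ and $\tilde V$ are radially analytic, then passing to $U$ and $\tilde U$ changes the amplitudes by bounded functions. By \eqref{ruth} and \eqref{class} we have $|s|\geq c|\xi|^{-n}$ for small $\xi$, so the cross sections change by factors $1+O(|\xi|^n)$. Theorem~\ref{tail} therefore applies to $U$ and $\tilde U$, and the long-range parts coincide. All directions are admissible, and Theorem~\ref{core} yields our main result.

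\begin{theorem}\label{main}
Let $V,\tilde V\in L^\infty(\R^d)$, $d\geq3$, be real and satisfy \eqref{V}, with leading terms of convex type and of the same sign. Suppose that $V_{sr}$ and $\tilde V_{sr}$ have compact supports or, more generally, that they are radially analytic and coincide for large $|x|$. If, at some energy $\lambda>0$, the cross sections have the same asymptotics at every $\omega\in\Sp^{d-1}$, then $V=\tilde V$ almost everywhere. In particular, this is so if $\sigma=\tilde\sigma$ near the diagonal.
\end{theorem}

We end with a case in which the short-range tail is unknown as well. Let $d=3$, and let $V$ and $\tilde V$ be harmonic outside a ball and tend to zero at infinity. Then $V=\sum_{l\geq0}Y_l(\theta)r^{-l-1}$ for large $r$, where $Y_l$ is a spherical harmonic of degree $l$ and $Y_0=Z$ is the charge. Suppose that $Z\tilde Z>0$ and that \eqref{data} holds on a nonempty open set $O$. By \eqref{ruth}, $Z=\tilde Z$. We put $\eta=Z/2$ and translate each potential so that its dipole term vanishes.

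Suppose that the two expansions still differ. Let $W_l$, of order $-l-1$ with $l\geq2$, be the leading term of $\tilde V-V$. The function $X$ of Lemma~\ref{pert} is harmonic in $\Pi_\omega\setminus\{0\}$. So $X=|y|^{-l}X_l(y/|y|)$, where $X_l$ is a real circular harmonic of degree $l$. It depends analytically on $\omega$, and by Proposition~\ref{xray} we can fix $\omega\in O$ with $X_l\neq0$. For non-real $\mu$, the Fourier transform of $|y|^\mu X_l$ is
\[
2^{\mu+2}\pi(-i)^l\,\frac{\Gamma((l+\mu+2)/2)}{\Gamma((l-\mu)/2)}\,|\xi|^{-\mu-2}X_l(\xi/|\xi|).
\]
By \eqref{coul}, $s\sim s_0=c|\xi|^{-2-2i\eta}$ with $c\neq0$. The Fourier transform of a symbol in $\cS^{-l-\delta}$ belongs to $C^{l-2}$. Hence Lemma~\ref{pert}, applied to $U$ and $\tilde U$, gives
\[
\tilde s-s=\gamma_l|\xi|^lX_l\,s_0+P(\xi)+o(|\xi|^{l-2}),\qquad\gamma_l=\frac{-i\,2^{-l-1}}{\eta\prod_{j=1}^{l-1}(\eta+ij)},
\]
where $P$ is a polynomial of degree at most $l-2$. Let $P_k$ be its nonzero homogeneous part of lowest degree $k$; if $P=0$, put $k=l-2$ and $P_k=0$. Then
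\[
|\xi|^{2-k}(\tilde\sigma-\sigma)=2\Re\big(\bar c\,|\xi|^{2i\eta}P_k(\xi/|\xi|)\big)+2\delta_{k,l-2}\,|c|^2X_l\Re\gamma_l+o(1).
\]
The left-hand side tends to zero. On each ray, the first term on the right oscillates and the second is constant. Therefore $P=0$ and $\Re\gamma_l=0$. The latter means that $\eta$ belongs to the countable set
\[
\mathcal E=\Big\{\eta\in\R:\ \prod_{j=1}^m(\eta+ij)\in\R\ \text{ for some }m\geq1\Big\}.
\]
If $\eta\notin\mathcal E$, all multipoles coincide and Theorem~\ref{core} applies. Returning to an arbitrary energy, we obtain the following theorem.

\begin{theorem}\label{multi}
Let $V,\tilde V\in L^\infty(\R^3)$ be real, harmonic outside a ball, and tend to zero at infinity. Let their charges satisfy $Z\tilde Z>0$, and let $Z/(2\sqrt\lambda)\notin\mathcal E$. If the cross sections at the energy $\lambda$ have the same asymptotics at all points of a nonempty open subset of $\Sp^2$, then $\tilde V(x)=V(x-x_0)$ almost everywhere for some $x_0\in\R^3$.
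\end{theorem}

Translations preserve the cross section, so this conclusion cannot be improved.

\begin{remark}\label{rem3}
{\rm Let $d=3$ and $\rho_1<1$. In polar coordinates on $\Pi_\omega$, write $\varphi_1=|y|^\beta p(\alpha)$ and $q=|p|^{1/\beta}$. Where $p\neq0$, the determinant of $\nabla^2\varphi_1$ is a negative multiple of $q''+q$. At the zeros of $p$ it is a negative multiple of $p'^2$.

Suppose that the determinant never vanishes. If $p$ had zeros, it would have at least two nodal arcs. On each of them $q''+q>0$, and $q=q'=0$ at the ends, so each would be longer than $\pi$. Hence $p$ has no zeros and $q''+q>0$. This gives the description of convex type stated in the introduction.}
\end{remark}

\begin{remark}
{\rm Theorem~\ref{core} also strengthens the result of \cite{WY2} when the phase is known, and no convexity or sign condition is needed for this. Let $V,\tilde V\in C^\infty(\R^d)$ satisfy \eqref{V} with short-range parts of compact support, and let $V_1$ have an admissible direction. If $s=\tilde s$ near the diagonal, then the long-range parts coincide by \cite[Theorem 5.1]{WY2}. Admissible directions form an open set, so $V=\tilde V$. Thus, in this class, the amplitude near the diagonal determines the whole potential.}
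\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} H. A. Bethe, Scattering and polarization of protons by nuclei, Ann. Physics {\bf 3} (1958), 190--240.

\bibitem{CS} K. Chadan and P. C. Sabatier, {\it Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, Unique continuation for parabolic operators, Ark. Mat. {\bf 41} (2003), 35--60.

\bibitem{ER} G. Eskin and J. Ralston, Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy, Comm. Math. Phys. {\bf 173} (1995), 199--224.

\bibitem{GY} Y. G\^atel and D. Yafaev, On solutions of the Schr\"odinger equation with radiation conditions at infinity: the long-range case, Ann. Inst. Fourier {\bf 49} (1999), 1581--1602.

\bibitem{GN} P. G. Grinevich and R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, Comm. Math. Phys. {\bf 174} (1995), 409--446.

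\bibitem{IS} T. Ikebe and Y. Sait\=o, Limiting absorption method and absolute continuity for the Schr\"odinger operator, J. Math. Kyoto Univ. {\bf 12} (1972), 513--542.

\bibitem{Jo} M. S. Joshi, Explicitly recovering asymptotics of short range potentials, Comm. Partial Differential Equations {\bf 25} (2000), 1907--1923.

\bibitem{KKS} J. B. Keller, I. Kay and J. Shmoys, Determination of the potential from scattering data, Phys. Rev. {\bf 102} (1956), 557--559.

\bibitem{Kl} M. V. Klibanov, Phaseless inverse scattering problems in three dimensions, SIAM J. Appl. Math. {\bf 74} (2014), 392--410.

\bibitem{Lu} E. Lutwak, The Brunn--Minkowski--Firey theory I, J. Differential Geom. {\bf 38} (1993), 131--150.

\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys. {\bf 115} (1988), 595--605.

\bibitem{No1} R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential, Comm. Math. Phys. {\bf 161} (1994), 569--595.

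\bibitem{No2} R. G. Novikov, Formulas for phase recovering from phaseless scattering data at fixed frequency, Bull. Sci. Math. {\bf 139} (2015), 923--936.

\bibitem{No3} R. G. Novikov, Explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions, J. Geom. Anal. {\bf 26} (2016), 346--359.

\bibitem{Po} C.-C. Poon, Unique continuation for parabolic equations, Comm. Partial Differential Equations {\bf 21} (1996), 521--539.

\bibitem{Sa} Y. Sait\=o, {\it Spectral Representations for Schr\"odinger Operators with Long-Range Potentials}, Lecture Notes in Math. {\bf 727}, Springer, 1979.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. {\bf 125} (1987), 153--169.

\bibitem{We} R. Weder, Global uniqueness at fixed energy in multidimensional inverse scattering theory, Inverse Problems {\bf 7} (1991), 927--938.

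\bibitem{WY1} R. Weder and D. Yafaev, On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity, Inverse Problems {\bf 21} (2005), 1937--1952.

\bibitem{WY2} R. Weder and D. Yafaev, Inverse scattering at a fixed energy for long-range potentials, Inverse Probl. Imaging {\bf 1} (2007), 217--224; arXiv:math-ph/0610016.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency, SIAM J. Appl. Math. {\bf 78} (2018), 1737--1753.

\bibitem{Y1} D. Yafaev, The scattering amplitude for the Schr\"odinger equation with a long-range potential, Comm. Math. Phys. {\bf 191} (1998), 183--218.

\bibitem{Y2} D. Yafaev, High-energy and smoothness asymptotic expansion of the scattering amplitude, J. Funct. Anal. {\bf 202} (2003), 526--570.

\bibitem{Y3} D. Yafaev, {\it Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.

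\end{thebibliography}

\end{document}
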